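\documentclass{amsart}
\usepackage{amssymb}\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Enveloping skew fields of modular Lie algebras and the Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

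\subjclass{17B50, 17B35, 16K50, 19A22}
\keywords{Restricted Lie algebra, enveloping skew field, Brauer group, Adams operations.}

\begin{abstract}
We determine the possible orders, in the Brauer group of its centre, of the enveloping skew field $D(L)$ of a finite-dimensional Lie algebra $L$ over an algebraically closed field of characteristic $p$. For $p$ odd and $L$ non-abelian, the order is always $p$. For $p=2$ it divides $4$, and it equals $4$ for a solvable Lie algebra of dimension $6$. Thus, for $p$ odd, the class of $D(L)$ comes from a restricted Lie-Rinehart extension, while for $p=2$ it need not.
\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

Let $L$ be a finite-dimensional Lie algebra over an algebraically closed field $k$ of characteristic $p>0$. By the classical work of Zassenhaus \cite{Zas}, the enveloping algebra $U(L)$ has a division ring of fractions $D(L)$, whose degree over its centre $Z(L)$ is a power of $p$. Hence $L$ determines a class
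\begin{equation}
[D(L)]\in \Br(Z(L))
\end{equation}
of $p$-power order. The degree can be arbitrarily large, and one asks whether the order is nevertheless at most $p$.

The question goes back to the study by Schue \cite{Sch} of solvable Lie $p$-algebras with $p>2$. Premet in \cite{Pre} answers it positively for Lie algebras of simple algebraic groups, under restrictions on $p$. The answer is also positive whenever $D(L)$ is a Weyl skew field, as in the cases treated by Bois in \cite{Bois}. These results depend on the particular structure of $L$. To our knowledge, no bound for the order depending only on $p$ was known.

Hochschild in \cite{Hoch} describes the Brauer classes split by a purely inseparable extension of exponent $1$ by means of extensions of restricted Lie algebras. Dokas in \cite{Dok} isolates the essential point: the kernel is a field which keeps its $p$-th power map, and the extensions form a cohomology group of restricted Lie-Rinehart algebras. This point of view suggests asking whether $[D(L)]$ is such a class. For $L$ restricted, $D(L)$ is the enveloping algebra of an extension with a kernel of the same kind. The $p$-fold Baer sum of this extension is trivial. In our situation the kernel is central, instead of being a maximal subfield, and so Baer sums no longer compute products in the Brauer group. We recover the comparison from the Adams operations $\psi^{\ell}$ with $\ell\equiv 1 \bmod p$, which preserve the extension and multiply the Brauer class by $\ell$. Neither the classification of simple Lie algebras nor a formula for the degree of $D(L)$ is used.

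In Section $1$ we introduce the extensions and reduce to the restricted case. In Section $2$ we study Adams operations on their modules. In Section $3$ we suppose that the enveloping algebra of the extension is simple, and we prove that the square of $\psi^{\ell}$ is tensor multiplication by a virtual module defined over $k$. In Section $4$ we turn this into a bound in the Brauer group. As a consequence, in Section $5$ we obtain
$$p\,[D(L)]=0\quad (p \text{ odd}),\qquad\qquad 4\,[D(L)]=0\quad (p=2),$$
and we show by an example that $4$ cannot be replaced by $2$.

\section{Restricted extensions and their enveloping algebras}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $\g$ is a restricted Lie algebra over $k$ of finite dimension $n$. For a field $K\supset k$ we write $\g_K=K\otimes_k\g$. Restricted enveloping algebras are denoted by $u(-)$. Modules over restricted Lie algebras are restricted and finite-dimensional.

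\begin{definition}
An \textit{extension of $\g$ over $K$} is an exact sequence of restricted Lie algebras over $K$
$$0\rightarrow Kc\rightarrow \s\rightarrow \g_K\rightarrow 0$$
in which $c$ is central and $c^{[p]}=c$. Its \textit{enveloping algebra} is
$$A(\s):=u(\s)/(c-1).$$
\end{definition}

In the language of \cite{Dok}, this is a restricted Lie-Rinehart extension with zero anchor, whose kernel is $K$ with its $p$-th power map. Since $c^p=c$ in $u(\s)$, we have
$$u(\s)=\prod_{a\in\mathbb{F}_p}u(\s)/(c-a).$$
Each factor has dimension $p^n$. The factor with $a=0$ is $u(\g_K)$, and the factor with $a=1$ is $A(\s)$.

\begin{example}\label{generic}
The elements $\xi(x)=x^p-x^{[p]}$, $x\in\g$, generate a central polynomial subalgebra $Z_p$ of $U(\g)$, over which $U(\g)$ is free of rank $p^n$ (see \cite{SF}). Let $K$ be the fraction field of $Z_p$. We give the Lie algebra $\s=\g_K\oplus Kc$ the $p$-map determined by
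$$c\mapsto c,\qquad x\mapsto x^{[p]}+\xi(x)c\quad (x\in\g).$$
Then $A(\s)=K\otimes_{Z_p}U(\g)=D(\g)$.
\end{example}

The next proposition shows that nothing is lost by considering only restricted Lie algebras.

\begin{proposition}\label{envelope}
For every finite-dimensional Lie algebra $L$ over $k$ there is a finite-dimensional restricted Lie algebra $\g$ such that $[D(L)]$ and $[D(\g)]$ have the same order.
\end{proposition}

\begin{proof}
Let $\g\supset L$ be a finite-dimensional $p$-envelope (see \cite[Chapter 2]{SF}). It is spanned by iterated $p$-th powers of elements of $L$, and $[\g,\g]\subset L$. Choose a basis of $\g$ modulo $L$ consisting of elements $y_i=x_i^{[p]^{m_i}}$, with $x_i\in L$ and $1\leq i\leq r$. The elements $t_i=y_i-x_i^{p^{m_i}}$ are central in $U(\g)$. By the Poincar\'e-Birkhoff-Witt theorem, the ordered monomials in the $y_i$ form a basis of $U(\g)$ over $U(L)$. The monomials in the $t_i$ differ from them by terms of lower degree in the $y_i$. Thus $U(\g)$ is the polynomial ring $U(L)[t_1,\dots,t_r]$, and
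$$D(\g)=D(L)\otimes_{Z(L)}Z(L)(t_1,\dots,t_r).$$
A purely transcendental field extension induces an injection of Brauer groups.
\end{proof}

\begin{notation}
We fix an extension $\s$ of $\g$ over $K$ and an algebraically closed field $\Omega\supset K$. For $a\in\mathbb{F}_p$, let $R_a$ be the Grothendieck group, with respect to exact sequences, of the $\s_\Omega$-modules on which $c$ acts by $a$. The tensor product makes $R=\bigoplus_a R_a$ a commutative graded ring, free of finite rank over $\ZZ$. The group $R_0$ has a basis consisting of the simple $\g_\Omega$-modules. These are defined over $k$, because $k$ is algebraically closed.
\end{notation}

Recall that $u(\s_\Omega)$ is a finite-dimensional Hopf algebra. Therefore projective and injective modules coincide, and the tensor product of a projective module with any module is projective.

\section{Adams operations}

We use the construction of Adams operations by cyclic powers, which comes from Atiyah \cite{At}; for Green rings see Benson \cite{Ben}. Fix a prime number $\ell\equiv1\bmod p$ and a primitive $\ell$-th root of unity $\theta\in k$. The \textit{Green ring} is the free abelian group on the indecomposable $\s_\Omega$-modules, with multiplication given by the tensor product.

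\begin{definition}
Let $V$ be an $\s_\Omega$-module and let $\sigma$ be the cyclic permutation of the factors of $V^{\otimes\ell}$. We denote by $V_{(a)}$ the $\theta^a$-eigenspace of $\sigma$. In the Green ring we set
$$\psi(V):=V_{(0)}-V_{(1)}.$$
\end{definition}

\begin{lemma}\label{adams}
The operation $\psi$ is a ring endomorphism of the Green ring. It commutes with duality and takes projective modules to differences of projective modules. It induces a ring endomorphism of $R$ which preserves each $R_a$.
\end{lemma}

\begin{proof}
The non-trivial powers of $\sigma$ are conjugate in the symmetric group, so $V_{(a)}\simeq V_{(1)}$ for all $a\not\equiv0 \bmod \ell$. Since $\ell$ is prime, the mixed terms of $(V\oplus W)^{\otimes\ell}$ are permuted freely by $\sigma$. They contribute equally to all the eigenspaces, and so $\psi$ is additive. From $(V\otimes W)_{(a)}=\bigoplus_b V_{(b)}\otimes W_{(a-b)}$ we get
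\begin{align*}
\psi(V\otimes W)&=V_{(0)}W_{(0)}+(\ell-1)V_{(1)}W_{(1)}\\
&\qquad-V_{(0)}W_{(1)}-V_{(1)}W_{(0)}-(\ell-2)V_{(1)}W_{(1)}\\
&=\psi(V)\psi(W).
\end{align*}
We have $(V^*)_{(a)}\simeq (V_{(-a)})^*$. If $V$ is projective, then so are the summands $V_{(a)}$ of $V^{\otimes\ell}$.

An exact sequence $0\to V'\to V\to V''\to0$ gives a $\sigma$-stable filtration of $V^{\otimes \ell}$ with associated graded module $(V'\oplus V'')^{\otimes\ell}$. Taking eigenspaces is exact, so $\psi$ descends to $R$. Finally, if $c$ acts on $V$ by $a$, then it acts on $V^{\otimes\ell}$ by $\ell a=a$.
\end{proof}

Let $V$ be a module of dimension $d$. Characters identify the Grothendieck ring of polynomial representations of $GL(V)$ with the ring of symmetric polynomials. Pulling back along $\s_\Omega\to\mathfrak{gl}(V)$, we obtain a ring homomorphism
$$\rho_V:\ZZ[x_1,\dots,x_d]^{S_d}\rightarrow R.$$
It takes the elementary symmetric polynomial $e_j$ to $[\Lambda^jV]$. The definition of $\psi$ also applies to representations of $GL(V)$. Restricting to the diagonal torus, we see that it acts on characters by $x_i\mapsto x_i^{\ell}$, and $\rho_V$ is compatible with it.

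The Frobenius twist of $\Lambda^jV$ has character $e_j(x_1^p,\dots,x_d^p)$, and $\mathfrak{gl}(V)$ acts trivially on it. Hence
\begin{equation}\label{frob}
\rho_V\big(e_j(x_1^p,\dots,x_d^p)\big)=\binom{d}{j}.
\end{equation}

\begin{proposition}\label{eigen}
The operator $\psi$ is diagonalizable on $R\otimes\QQ$, with eigenvalues of the form $\ell^i$, $i\geq0$.
\end{proposition}

\begin{proof}
Let $V$ be as above and put $s_r=x_1^r+\dots+x_d^r$. Each $x_i^p$ is a root of $\prod_j(X-x_j^p)$. Therefore, for all $b\geq0$,
$$\sum_{j=0}^d(-1)^je_j(x_1^p,\dots,x_d^p)\,s_{1+p(b+d-j)}=0.$$
By \eqref{frob}, the $d$-th difference of the sequence $b\mapsto\rho_V(s_{1+pb})$ vanishes. Thus there are $v_0,\dots,v_{d-1}\in R\otimes\QQ$ such that $\rho_V(s_r)=\sum_i r^iv_i$ for all positive $r\equiv1\bmod p$. In particular,
$$\psi^j[V]=\rho_V(s_{\ell^j})=\sum_i(\ell^i)^jv_i\qquad (j\geq0).$$
It follows that $\prod_{i<d}(\psi-\ell^i)$ annihilates $[V]$.
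\end{proof}

We write $h(X,Y)=\dim\Hom_{\s_\Omega}(X,Y)$, and we extend $h$ bilinearly to the Green ring. If $Y$ is projective, hence injective, then $h(X,Y)$ depends only on the class of $X$ in $R$. The trivial module is denoted by $1$.

\begin{proposition}\label{tau}
There is a unique $\tau\in R_0$ such that $h(1,\psi Q)=h(\tau,Q)$ for all projective $\g_\Omega$-modules $Q$. If $X$ and $P$ are modules on which $c$ acts by $1$, and $P$ is projective, then
$$h(\psi X,\psi P)=h(\tau[X],P).$$
\end{proposition}

\begin{proof}
Let $Q_T$ be the injective hull of the simple $\g_\Omega$-module $T$. Both sides of the first equation are additive in $Q$, and $h(T',Q_T)=\delta_{T,T'}$. Thus the unique solution is $\tau=\sum_T h(1,\psi Q_T)[T]$.

The module $Q=X^*\otimes P$ is projective, and $c$ acts on it by $0$. By Lemma \ref{adams},
$$h(\psi X,\psi P)=h(1,\psi Q)=h(\tau,Q)=h(\tau[X],P).\qedhere$$
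\end{proof}

For odd $p$, the existence of $\tau$ is all that we need. For $p=2$ we also need a formula. The computation is modelled on the proof of the Riemann-Roch theorem by cyclic permutations (see Nori \cite{Nori}).

\begin{lemma}\label{formula}
Let $p=2$ and $\zeta=e^{2\pi i/\ell}$. In $R_0\otimes\CC$ we have
$$\psi(\tau)=\prod_{a=1}^{\ell-1}\ \sum_{j=0}^n\zeta^{aj}[\Lambda^j\g].$$
\end{lemma}

\begin{proof}
We work over $\Omega$. Let $C=\langle\sigma\rangle$ be cyclic of order $\ell$. For a $\g$-module $Y$ with a commuting action of $C$, put $\tr Y=\sum_a\zeta^a[Y_a]$, where $Y_a$ is the $\theta^a$-eigenspace of $\sigma$. This trace is additive on exact sequences and multiplicative on tensor products. It vanishes on modules induced from the trivial subgroup of $C$, and $\tr V^{\otimes\ell}=\psi[V]$. The same notation applies to vector spaces with an action of $C$, where $\tr H^{\otimes\ell}=\dim H$.

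Embed $\g$ diagonally in the direct sum $\g^{\ell}$, and consider
$$I=u(\g^\ell)\otimes_{u(\g)}\Omega$$
as a module over $u(\g^\ell)\rtimes C$. By Clifford theory, a composition factor of $I$ is of one of two kinds. Either it is induced from $u(\g^\ell)$, or it is an outer tensor power $T^{\boxtimes\ell}$ of a simple $\g$-module, on which $\sigma$ acts by $\theta^a$ times the cyclic permutation. Let $b_T$ be the sum of the numbers $\zeta^a$ over the factors of the second kind belonging to $T$.

Let $Q$ be a projective $\g$-module. Then $Q^{\boxtimes\ell}$ is injective over $u(\g^\ell)$, and
$$\Hom_{\g^\ell}(I,Q^{\boxtimes\ell})=(Q^{\otimes\ell})^{\g}$$
compatibly with $C$. We compute the trace of the left side along a composition series of $I$. Factors of the first kind contribute $0$. A factor of the second kind contributes $\zeta^{-a}h(T,Q)$. Therefore
$$h(1,\psi Q)=\sum_T\overline{b_T}\,h(T,Q).$$
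By the uniqueness of $\tau$, the $b_T$ are integers and $\tau=\sum_Tb_T[T]$. Restricting the same composition series to the diagonal $\g$, we get $\tr I=\sum_Tb_T\psi[T]=\psi(\tau)$.

The Poincar\'e-Birkhoff-Witt filtration of $I$ is stable under $\g$ and $C$. Since $p=2$, its associated graded module is the exterior algebra of $\g^\ell/\g$. The latter is the sum of $\ell-1$ copies of $\g$, on which $\sigma$ acts by $\theta,\dots,\theta^{\ell-1}$. This gives the formula for $\tr I$.
\end{proof}

\section{Simple enveloping algebras}

In this section and the next we suppose that $A=A(\s)$ is a simple ring. Let $Z$ be its centre and $N$ its degree. Since $N^2[Z:K]=p^n$, the degree is a power of $p$. We take for $\Omega$ an algebraic closure of $Z$.

The algebra $\Omega\otimes_KZ$ is a product of local algebras $O_1,\dots,O_r$. They are permuted transitively by the automorphisms of $\Omega/K$, so they all have the same dimension $\nu$. Moreover,
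$$\Omega\otimes_KA\simeq\prod_{j=1}^r \mathrm{Mat}_N(O_j).$$
Thus $R_1$ has a basis of simple modules $M_1,\dots,M_r$, each of dimension $N$. The projective cover $P_j$ of $M_j$ is also its injective hull, and $[P_j]=\nu[M_j]$.

\begin{definition}
We endow $R_1\otimes\mathbb{R}$ with the Euclidean inner product $\langle-,-\rangle$ for which $[M_1],\dots,[M_r]$ is an orthonormal basis.
\end{definition}

For every module $X$ and every projective module $P$ on which $c$ acts by $1$, we then have
\begin{equation}\label{form}
\langle[X],[P]\rangle=\nu\,h(X,P).
\end{equation}
The classes of the projective modules span $R_1\otimes\mathbb{R}$.

\begin{lemma}\label{normal}
The ring $R_0$ acts on $R_1\otimes\mathbb{R}$ by commuting normal operators. For $v\in R_0$, the elements $v$ and $\psi(v)$ act by the same operator, and this operator commutes with $\psi$.
\end{lemma}

\begin{proof}
For a $\g_\Omega$-module $V$ we have $h(V\otimes X,P)=h(X,V^*\otimes P)$. By \eqref{form}, the adjoint of multiplication by $[V]$ is multiplication by $[V^*]$. Since $R_0$ is commutative, the first assertion follows.

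Let $R^{(i)}$ be the $\ell^i$-eigenspace of $\psi$ on $R_0\otimes\QQ$. By Lemma \ref{adams} and Proposition \ref{eigen}, these spaces form a grading of the finite-dimensional algebra $R_0\otimes\QQ$. The element $\psi(v)-v$ lies in $\bigoplus_{i>0}R^{(i)}$, so it is nilpotent. A nilpotent normal operator is zero. Finally, for $y\in R_1$ we get
$$\psi(vy)=\psi(v)\psi(y)=v\,\psi(y).\qedhere$$
\end{proof}

\begin{theorem}\label{square}
On $R_1$, the operator $\psi\circ\psi$ is multiplication by $\tau$.
\end{theorem}

\begin{proof}
By Lemma \ref{adams}, $\psi P$ is a difference of projective modules when $P$ is projective. Hence Proposition \ref{tau} and \eqref{form} give
$$\langle\psi x,\psi y\rangle=\langle\tau x,y\rangle\qquad (x,y\in R_1).$$
In other words $\psi^{\dagger}\psi=\tau$, where $\psi^\dagger$ is the adjoint of $\psi$. By Proposition \ref{eigen}, $\psi$ is invertible on $R_1\otimes\mathbb{R}$. By Lemma \ref{normal}, it commutes with $\psi^\dagger=\tau\psi^{-1}$. Thus $\psi$ is a normal operator with real eigenvalues, and so it is self-adjoint. Therefore $\psi^2=\psi^\dagger\psi=\tau$.
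\end{proof}

In characteristic $2$ it is necessary to extract a square root.

\begin{proposition}\label{root}
Let $p=2$ and $\ell=5$. Put $\alpha=(1+\sqrt5)/2$ and $\beta=(1-\sqrt5)/2$. On $R_1\otimes\ZZ[\alpha]$, the operator $\psi$ is multiplication by
$$\omega=\sum_{j=0}^n\alpha^{n-j}\beta^j[\Lambda^j\g]\in R_0\otimes\ZZ[\alpha].$$
\end{proposition}

\begin{proof}
By Lemma \ref{normal}, $R_1\otimes\CC$ is a direct sum of common eigenspaces of $R_0$, and each of them is stable under $\psi$. Consider one of them, and let $t:R_0\to\CC$ be the corresponding character.

Choose $\lambda_1,\dots,\lambda_n\in\CC$ such that $t[\Lambda^j\g]=e_j(\lambda_1,\dots,\lambda_n)$ for all $j$. By \eqref{frob}, we have $\prod_i(X-\lambda_i^2)=(X-1)^n$. Thus $\lambda_i=\pm1$. Let $q$ be the number of $i$ with $\lambda_i=-1$. Lemmas \ref{normal} and \ref{formula} give
$$t(\tau)=t(\psi\tau)=\prod_{a=1}^4(1+\zeta^a)^{n-q}(1-\zeta^a)^q=5^q.$$
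On our eigenspace, $\psi$ is diagonalizable with positive eigenvalues, and $\psi^2=5^q$ by Theorem \ref{square}. Hence $\psi=(\sqrt5)^q$ there. On the other hand,
$$t(\omega)=\prod_i(\alpha+\beta\lambda_i)=(\alpha+\beta)^{n-q}(\alpha-\beta)^q=(\sqrt5)^q.\qedhere$$
\end{proof}

\section{Multiplicities and Schur indices}

A tensor construction of degree $m$ multiplies by $m$ the Brauer obstruction to defining a representation over a given field. This principle is familiar from the algebras attached by Tits \cite{Tits} to representations of reductive groups. We need a version of it for composition factors.

Let $M$ be the simple module of $\Omega\otimes_ZA=\End_\Omega(M)$. It is one of the modules $M_j$.

\begin{lemma}\label{index}
Let $m\equiv1\bmod p$ be a positive integer, let $\varepsilon\in k[S_m]$ be an idempotent, and let $V$ be a $\g$-module over $k$. The Schur index of $(m-1)[A]\in\Br(Z)$ divides the multiplicity $\mu$ of $M$ as a composition factor of $V\otimes_k\varepsilon M^{\otimes m}$.
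\end{lemma}

\begin{proof}
Let $B$ be the $m$-th tensor power of $A$ over $Z$, so that $\Omega\otimes_ZB=\End_\Omega(M^{\otimes m})$. The permutations of the factors of $M^{\otimes m}$ belong to $B$. Indeed, the switch of $M\otimes M$ is the Goldman element of $A\otimes_ZA$ (see \cite[\S3.A]{KMRT}). Thus we may regard $\varepsilon$ as an element of $B$. It commutes with the image of the diagonal map $\s\to B$.

Consider $Y=V\otimes_k\varepsilon B$. It is an $\s_Z$-module on which $c$ acts by $m=1$, that is, a module over $Z\otimes_KA$. It also has a commuting right action of $B$. As an $\s_\Omega$-module, $\Omega\otimes_ZY$ is the sum of $N^m$ copies of $V\otimes_k\varepsilon M^{\otimes m}$.

The centre of $Z\otimes_KA$ is the Artinian ring $Z\otimes_KZ$. Let $\m$ be the kernel of the multiplication $Z\otimes_KZ\to Z$, and let $Y_\m$ be the corresponding primary component of $Y$. The residue field of $\m$ is $Z$. Therefore $\Omega\otimes_ZY_\m$ is exactly the component of $\Omega\otimes_ZY$ whose composition factors are isomorphic to $M$. It follows that
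$$\dim_ZY_\m=\mu N^{m+1}.$$

Each quotient $\m^iY_\m/\m^{i+1}Y_\m$ is a module over $A\otimes_ZB^{op}$. This is a central simple $Z$-algebra of degree $N^{m+1}$ and of class $(1-m)[A]$. The dimension of a module over a central simple algebra is divisible by the product of its degree and its index. The lemma follows.
\end{proof}

\begin{theorem}\label{simple}
Let $\s$ be an extension of $\g$ over a field $K\supset k$. Suppose that $A=A(\s)$ is simple, with centre $Z$. Then in $\Br(Z)$ we have $p[A]=0$ if $p$ is odd, and $4[A]=0$ if $p=2$.
\end{theorem}

\begin{proof}
We first choose $\ell$, an operator $\phi$ on $R_1$, an integer $m$, a ring $\mathcal{O}$ and an element $v\in R_0\otimes\mathcal{O}$.

If $p$ is odd, Dirichlet's theorem gives a prime $\ell\equiv1+p\bmod p^2$. We put
$$\phi=\psi\circ\psi,\qquad m=\ell^2,\qquad \mathcal{O}=\ZZ,\qquad v=\tau.$$
If $p=2$, we take $\ell=5$ and put
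$$\phi=\psi,\qquad m=5,\qquad \mathcal{O}=\ZZ[\alpha],\qquad v=\omega.$$
By Theorem \ref{square} and Proposition \ref{root}, in both cases $\phi$ is multiplication by $v$.

By the definition of $\psi$, the class $\phi[M]$ is an integral combination of classes $[\varepsilon M^{\otimes m}]$, with $\varepsilon$ idempotent in $k[S_m]$. For $m=\ell^2$, these idempotents come from the wreath product of two cyclic groups of order $\ell$. Let $d$ be the Schur index of $(m-1)[A]$. The simple $\g_\Omega$-modules are defined over $k$, so Lemma \ref{index} shows that
\begin{equation}\label{div}
\langle w\,\phi[M],[M]\rangle\in d\,\mathcal{O}\qquad\text{for all } w\in R_0\otimes\mathcal{O}.
\end{equation}

By Proposition \ref{eigen}, the determinant of $\phi$ on the lattice $R_1$ is a power $\ell^b$. By the Cayley-Hamilton theorem, there is $f\in\ZZ[X]$ such that $f(\phi)\phi=\ell^b$ on $R_1$. Hence
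$$f(v)\,\phi[M]=\ell^b[M].$$
From \eqref{div} we get $\ell^b\in d\,\mathcal{O}\cap\ZZ=d\,\ZZ$. But $d$ is a power of $p$, so $d=1$ and $(m-1)[A]=0$.

For $p=2$ we have $m-1=4$. For $p$ odd we have $m-1\equiv2p\bmod p^2$, and the order of $[A]$ is a power of $p$. Therefore $p[A]=0$.
\end{proof}

\section{Brauer group and enveloping skew fields}

We now return to the question of the introduction. Theorem \ref{simple} applies to the extension of Example \ref{generic}, since its enveloping algebra is a division ring.

\begin{theorem}\label{main}
Let $L$ be a finite-dimensional non-abelian Lie algebra over an algebraically closed field of characteristic $p>0$. The order of $[D(L)]$ in $\Br(Z(L))$ is $p$ if $p$ is odd, and it is $2$ or $4$ if $p=2$.
\end{theorem}

\begin{proof}
The class is non-zero, because $D(L)$ is a non-commutative division algebra. The upper bounds follow from Proposition \ref{envelope}, Example \ref{generic} and Theorem \ref{simple}.
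\end{proof}

\subsection{An example in characteristic $2$}

Let $p=2$. The order $2$ occurs for the Heisenberg algebra, whose enveloping skew field is a quaternion algebra. To obtain the order $4$, we take the semi-direct product $L$ of $\mathfrak{sl}_2$ with the Heisenberg algebra. It has a basis $e,f,h,x,y,z$, whose non-zero brackets are
$$[e,f]=h,\quad [e,y]=x,\quad [f,x]=y,\quad [h,x]=x,\quad [h,y]=y,\quad [x,y]=z.$$
Its derived series is $L\supset\langle h,x,y,z\rangle\supset\langle x,y,z\rangle\supset\langle z\rangle\supset0$, so $L$ is solvable.

We write $D=D(L)$ and $Z=Z(L)$. The elements $x^2$ and $y^2$ commute with $x$, $y$ and $h$, and
\begin{equation}\label{comm}
[f,x^2]=[e,y^2]=z,\qquad [e,x^2]=[f,y^2]=0.
\end{equation}
Using these relations, one checks on the generators that $z,e^2,f^2,x^4,y^4$ and
$$\gamma=h+z^{-1}xy+z^{-2}x^2y^2$$
are central. For instance, $[\gamma,x]=x+x=0$ and $[e,\gamma]=z^{-1}x^2+z^{-1}x^2=0$.

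\begin{lemma}\label{centre}
We have $Z=k(z,e^2,f^2,x^4,y^4,\gamma)$, and these six generators are algebraically independent.
\end{lemma}

\begin{proof}
Let $Z_0$ be the field on the right, and let $B$ be the $Z_0$-subalgebra of $D$ generated by $x$ and $y$. It is finite-dimensional, it contains $h$, and it is stable under $[e,-]$ and $[f,-]$. Since $e^2,f^2\in Z_0$ and $fe=ef+h$, the space $B+Be+Bf+Bef$ is a subalgebra. It is a finite-dimensional domain containing $L$, so it equals $D$.

Let $w=b_0+b_1e+b_2f+b_3ef$ be central, with $b_i\in B$. By \eqref{comm} we have $[[w,x^2],y^2]=z^2b_3$, so $b_3=0$. Then $[w,x^2]=zb_2$ and $[w,y^2]=zb_1$, so $w\in B$. Next write $w$ as a combination of $1,x,y,xy$ with coefficients in $Z_0[x^2,y^2]$. The same argument, with the commutators by $x$ and $y$, gives $w\in Z_0[x^2,y^2]$. Finally write $w$ as a combination of $1,x^2,y^2,x^2y^2$ over $Z_0$. The commutators by $e$ and $f$ give $w\in Z_0$.

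Thus $Z=Z_0$. The transcendence degree of $Z$ over $k$ is $\dim L=6$ by \cite{Zas}, which proves the last assertion.
\end{proof}

\begin{theorem}\label{four}
For this Lie algebra, $[D(L)]$ has order $4$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the involution of $Z$ which sends $\gamma$ to $\gamma+1$ and fixes the other five generators of Lemma \ref{centre}. The antipode of $U(L)$ is the identity on $L$, and it extends to an anti-automorphism $S$ of $D$. Since $yx=xy+z$, it restricts to $\kappa$ on $Z$.

Let $E_{12},E_{21}$ be matrix units. Tensoring with the natural representation of $\mathfrak{sl}_2$ gives a homomorphism $\Delta:U(L)\to\mathrm{Mat}_2(D)$ with
$$\Delta(e)=E_{12}+e,\qquad \Delta(f)=E_{21}+f,\qquad \Delta(h)=1+h,$$
and $\Delta(w)=w$ for $w=x,y,z$. It fixes $z,e^2,f^2,x^4,y^4$, and it sends $z^2\gamma$ to $z^2(\gamma+1)$. Hence it extends to $D$, and it restricts to $\kappa$ on $Z$. Therefore
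$$\Delta\circ S:D^{op}\rightarrow \mathrm{Mat}_2(D)$$
is a homomorphism of $Z$-algebras.

Consider the elements
$$i=E_{12}+z^{-1}x^2,\qquad j=E_{21}+z^{-1}y^2.$$
By \eqref{comm} and the relation $[E_{12},E_{21}]=1$, they commute with $\Delta(D)$. Moreover,
$$i^2=z^{-2}x^4,\qquad j^2=z^{-2}y^4,\qquad ij+ji=1.$$
Let $Q$ be the $Z$-algebra defined by these three relations. By Lemma \ref{centre}, $Q$ is the first Weyl algebra over $k(z,e^2,f^2,\gamma)$, localized at the non-zero elements of its centre. Thus $Q$ is a quaternion division algebra over $Z$.

We obtain a homomorphism $D^{op}\otimes_ZQ\to\mathrm{Mat}_2(D)$ between central simple algebras of the same dimension. It is necessarily an isomorphism. Hence $2[D]=[Q]$, and this class has order $2$.
\end{proof}

By the proof of Proposition \ref{envelope}, a finite-dimensional $p$-envelope of $L$ gives a restricted example.

\subsection{Restricted Lie-Rinehart extensions}

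Let $L$ again be arbitrary and $Z=Z(L)$. The field $Z$ is finitely generated over $k$, of transcendence degree $\dim L$. Thus $E=Z^{1/p}$ is a purely inseparable extension of exponent $1$ and of degree $p^{\dim L}$. By Hochschild \cite{Hoch} and Dokas \cite[Theorem 5.1]{Dok}, the subgroup of $\Br(Z)$ split by $E$ is isomorphic to $H^1_{p-LR}(\Der_Z(E),E)$.

\begin{corollary}
Let $p$ be odd. Then $D(L)$ is split by $E$, and so
$$[D(L)]\in H^1_{p-LR}(\Der_Z(E),E).$$
Moreover, $D(L)$ is Brauer equivalent to a tensor product of $\dim L$ cyclic algebras of degree $p$. For $p=2$, both conclusions fail for the Lie algebra of Theorem \ref{four}.
\end{corollary}

\begin{proof}
We use two classical facts on $p$-algebras (see \cite[Chapter 9]{GS}). First, a class in $\Br(Z)$ is split by $Z^{1/p}$ if and only if it is killed by $p$. Second, a class split by $Z(b_1^{1/p},\dots,b_r^{1/p})$ is a sum of $r$ classes of cyclic algebras of degree $p$. The corollary now follows from Theorems \ref{main} and \ref{four}.
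\end{proof}

\begin{remark}
A Weyl skew field over any field of characteristic $2$ is a tensor product of quaternion algebras over its centre. Hence the division ring of Theorem \ref{four} is not a Weyl skew field. For odd $p$, our method concerns only the Brauer class. It does not decide whether $D(L)$ itself is a tensor product of algebras of degree $p$.
\end{remark}

\end{document}
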